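\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tb}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SAMP}{\mathrm{SAMP}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\reldist}{\mathsf{rel}\text{-}\mathsf{dist}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\HeightTest}{\textsc{Height-Test}}

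\title{Optimal relative-error testing of halfspaces over Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{relative-error} testing, an algorithm receives black-box access to a function $f:\R^n\to\{0,1\}$ together with random samples from $f^{-1}(1)$, and distances are divided by the Gaussian volume $p$ of $f^{-1}(1)$. Chen, De, Huang, Nadimpalli, Servedio and Yang showed that halfspaces can be tested in this model with $O(\eps^{-14}\log^{13}(1/p))$ oracle calls when $p$ is accurately known. When only a lower bound on $p$ is known, their complexity grows like $\sqrt n$.

We show that the complexity of the problem is $\Theta(1/\eps)$. Our tester is told nothing about $p$, and its complexity depends on neither $n$ nor $p$. The lower bound holds even when $p$ is known exactly. As a consequence, the query complexity of testing Gaussian halfspaces in the standard model is also $\Theta(1/\eps)$. The analysis uses Gaussian hypercontractivity and a dimension-free stability theorem for the Kac--Bernstein characterization of Gaussians.
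\end{abstract}

\tableofcontents

\section{Introduction}

A property tester must distinguish functions in a class $\mathcal C$ from functions that are $\eps$-far from every member of $\mathcal C$. Over Gaussian space, the usual distance between $f,g:\R^n\to\{0,1\}$ is
\[
\dist(f,g):=\Pr_{x\sim N(0,I_n)}[f(x)\ne g(x)].
\]
This distance cannot tell apart two functions that rarely take the value $1$. The \emph{relative-error} model of \cite{CDHLNSY25} was designed for such functions. It measures distance by
\[
\reldist(f,g):=\frac{\dist(f,g)}{\Vol(f)},\qquad\text{where}\quad \Vol(f):=\Pr_{x\sim N(0,I_n)}[f(x)=1].
\]
Besides the black-box oracle $\MQ(f)$, the tester has an oracle $\SAMP(f)$ that returns a Gaussian point conditioned on $f(x)=1$. In this paper $\mathcal C$ is the class of halfspaces.

\medskip\noindent{\bf Halfspaces in the standard model.}
Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS10} tested halfspaces with $\mathrm{poly}(1/\eps)$ queries, both over Gaussian space and over the hypercube. Mossel and Neeman \cite{MN15} gave a second $\mathrm{poly}(1/\eps)$-query Gaussian tester, based on noise stability. Harms \cite{Har19} gave a tester that uses $\tilde O(\sqrt n/\eps^7)$ random labeled examples. Each of these algorithms estimates a statistic that halfspaces extremize among functions of a given volume.

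\medskip\noindent{\bf Halfspaces in the relative-error model.}
Over the hypercube, relative error is provably harder: $\tilde\Omega(\log n)$ oracle calls are needed \cite{CDHNSY26a}. Over Gaussian space, Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDHNSY26b} gave three testers. Write $p=\Vol(f)$.
\begin{enumerate}
\item Given $p$ to within a factor $1+O(\eps^2/\log^2(1/p))$, the first makes $O(\eps^{-14}\log^{13}(1/p))$ calls.
\item Given a similar estimate, the second uses $\tilde O(\sqrt n)\cdot\mathrm{poly}(\log(1/p),1/\eps)$ samples and no queries.
\item Given only a bound $p\ge p_{\min}$, the third makes
$O\big(\eps^{-2}\sqrt{n\log(1/p_{\min})}+\eps^{-12}\log^6(1/p_{\min})\big)$ calls.
\end{enumerate}
These bounds leave open whether a tester with both oracles needs any information about $p$, whether its cost must grow with $n$ or $1/p$, and what the right dependence on $\eps$ is.

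\subsection{Our contributions: Optimal relative-error testing of halfspaces}

We answer all three questions. Our main result improves on the first and third testers above, and it assumes nothing about the volume.

\begin{theorem}[Gaussian halfspace testing for arbitrary unknown $p$]\label{thm:main}
There is an algorithm with the following guarantee. Given $\eps\in(0,1]$ and access to $\SAMP(f)$ and $\MQ(f)$ for a measurable $f:\R^n\to\{0,1\}$ with $\Vol(f)>0$, it makes $O(1/\eps)$ oracle calls. With probability at least $9/10$, it accepts if $f$ is a halfspace and rejects if $\reldist(f,g)\ge\eps$ for every halfspace $g$. The constant in $O(\cdot)$ is absolute.
\end{theorem}

The same method improves the bounds of \cite{MORS10,MN15} in the standard Gaussian model.

\begin{theorem}[Gaussian halfspace testing in the standard model]\label{thm:standard}
There is an algorithm that makes $O(1/\eps)$ queries to a measurable $f:\R^n\to\{0,1\}$. With probability at least $0.95$, it accepts if $f$ is a halfspace and rejects if $\dist(f,g)\ge\eps$ for every halfspace $g$.
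\end{theorem}

A simple argument, given in Appendix~\ref{ap:lower}, shows that both theorems are optimal.

\begin{theorem}[Lower bound, even for known $p$]\label{thm:lower}
For every $n\ge1$, $p\in(0,1/2]$ and $\eps\in(0,1/100]$, any relative-error $\eps$-tester for halfspaces makes $\Omega(1/\eps)$ oracle calls, even under the promise that $\Vol(f)=p$. Taking $p=1/2$ gives the same bound in the standard model.
\end{theorem}

\begin{remark}
Our testers are adaptive and have two-sided error, and we have not optimized their (large) constants. We do not address non-adaptive, one-sided or sample-only testing.
\end{remark}

\section{Technical overview}

\subsection{Finding a candidate halfspace without knowing the volume}

Most of the mass of a small halfspace $\{w\cdot x\ge t\}$ lies within distance $O(1/t)$ of its boundary. A tester has to work at this scale, and it does not know $t$. However, the difference $d$ of two samples has $|w\cdot d|\approx1/t$, so it can serve as a unit of length. We define the \emph{height} $h(x)$ of a point by a binary search for the boundary along the line $x-sd$. For a halfspace, $h$ is an affine function, up to clipping and rounding. For a general $f$ it is simply some function that we can evaluate. (A different query-based estimate of the distance to the hyperplane is used in \cite{CFHS26}.)

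We would like to test that $h$ is affine on the samples. The obstacle is that the sampling distribution can be almost arbitrary when $p$ is tiny, whereas our linearity test needs a Gaussian. We therefore keep each sample with probability $\exp(-L^2(h(x)-1)^2/2)$, where $L\approx\ln(1/\eps)$. For a halfspace, the resulting distribution $\nu$ is very nearly Gaussian.

Moreover, we can \emph{test} that $\nu$ is nearly Gaussian. Gaussians are characterized by the invariance of $\nu^{\otimes4}$ under certain rotations that mix the four points. Under such a rotation, both the factor $1/p^4$ and the standard Gaussian density cancel from the likelihood ratio, so we can compute that ratio from $f$ and $h$. A dimension-free stability theorem, which comes from recent work on testing quantum states \cite{BCWW26,IOPTZ26,YPH26}, then shows that $\nu$ is close to a Gaussian. A linearity test now certifies an affine $\ell$ with $|h-\ell|\le\eps^9$ on most of $\nu$. This whole phase costs $\mathrm{polylog}(1/\eps)$ calls.

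\subsection{Checking the candidate with $O(1/\eps)$ calls}

It remains to compare $f$ with $\one[\ell\ge0]$. This follows the ``self-correct and test'' pattern of \cite{BLR93,HK07,FY20}, but we can afford only $O(1)$ calls per comparison. We draw $\mathrm{polylog}(1/\eps)$ points from $\nu$ and measure their heights once. After that, the value of $\ell$ at any affine combination of these points is known for free. By hypercontractivity, suitably weighted random combinations behave like Gaussian points with $\ell$ in any prescribed range, in the sense that they hit a fixed set with about the right probability. This is in the spirit of the sampling theorem of Klartag and Regev \cite{KR11}. It lets us find errors inside the candidate halfspace or just outside it.

Points of $f^{-1}(1)$ that lie far outside the candidate can only be found by sampling. Given a fresh sample $x$, we query $(x+y_1+y_2-y_3)/2$, where the $y_j$ have height between $2$ and $3$. A halfspace always answers $1$. We prove a small-set expansion inequality, uniform in $t$, which shows that a sample far outside the candidate usually gets the answer $0$.

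\section{Preliminaries}\label{sec:prelim}

We write $\gamma$ for the standard Gaussian measure on $\R^n$ and $\varphi_n$ for its density. Throughout, $A:=f^{-1}(1)$ and $p:=\gamma(A)$. A \emph{halfspace} is the indicator of $\{\ell\ge0\}$ or $\{\ell>0\}$ for an affine function $\ell$, possibly constant. This class is closed under complementation. We use the same letter for a distribution and its density. The letters $c,C$ denote positive absolute constants that may change from line to line.

\medskip\noindent{\bf Hypercontractivity.}
For $|r|\le1$ let $T_rF(x):=\E_{z\sim\gamma}F(rx+\sqrt{1-r^2}z)$. This operator multiplies the degree-$k$ part of the Hermite expansion by $r^k$. The following facts can be found in \cite[Chapters 9 and 11]{OD14}. By a change of variables they hold for every nondegenerate Gaussian.

\begin{fact}\label{fact:hyper}
Let $F\ge0$ and $0\le\rho\le1$.
\begin{enumerate}
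\item $\|T_\rho F\|_2\le\|F\|_{1+\rho^2}$.
\item If $x,y$ are $r$-correlated Gaussians with $|r|\le\rho$, then $\E[F(x)F(y)]\le\|F\|_{1+\rho}^2$.
\item If $P$ is a polynomial of degree at most $2$, then $\|P\|_k\le(k-1)\|P\|_2$ for all $k\ge2$.
\end{enumerate}
\end{fact}

\noindent{\bf Rotations of four points.}
Given $x_1,\dots,x_4\in\R^n$, put
\[
u=\frac{x_1+x_2}{\sqrt2},\quad v=\frac{x_1-x_2}{\sqrt2},\quad u'=\frac{x_3+x_4}{\sqrt2},\quad v'=\frac{x_3-x_4}{\sqrt2}.
\]
Let $R_\theta$ be the map on quadruples that fixes $u,u'$ and replaces $(v,v')$ by
\[
(v\cos\theta+v'\sin\theta,\ v'\cos\theta-v\sin\theta).
\]
It acts on $(x_1,\dots,x_4)$ by an orthogonal $4\times4$ matrix that fixes the all-ones vector.

\begin{theorem}[Stable characterization of Gaussians]\label{thm:KB}
Let $\nu$ be a probability density on $\R^n$ and let $\Psi:=\sqrt{\nu^{\otimes4}}$. If $\E_\theta\langle\Psi,\Psi\circ R_\theta\rangle_{L^2(\R^{4n})}\ge1-\delta$ for uniform $\theta\in[0,2\pi)$, then $\dtv(\nu,\mu)\le32\sqrt\delta$ for some nondegenerate Gaussian $\mu$.
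\end{theorem}

We do not claim this theorem as new. Rotation tests for Gaussian quantum states were studied in \cite{GWM25}, and dimension-free bounds of this kind, for general wave functions, were proved in \cite{BCWW26,IOPTZ26,YPH26}. Appendix~\ref{ap:KB} gives a proof of the exact form we need.

\section{Structural ingredients}

\subsection{Approximate linearity with outliers}

Linearity testing over the reals is studied in \cite{FY20,ABFKY23}. We need a dimension-free statement in which the accuracy $\tau$ may be far smaller than the failure probability $\delta$.

\begin{lemma}\label{lem:linear}
There is an absolute constant $\delta_0>0$ such that the following holds. Let $\mu$ be a nondegenerate Gaussian on $\R^n$, let $h:\R^n\to\R$ be measurable, let $\tau>0$, and let $0<\delta\le\delta_0$. Suppose that for independent $x_1,x_2,x_3\sim\mu$,
\[
\Pr\left[\left|h\Big(\frac{2x_1+2x_2-x_3}{3}\Big)-\frac{2h(x_1)+2h(x_2)-h(x_3)}{3}\right|>\tau\right]\le\delta .
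\]
Then $\mu(|h-\ell|>\tau/\sqrt\delta)\le2\delta$ for some affine $\ell$.
\end{lemma}

\begin{proof}
Let $a=(2/3,2/3,-1/3)$, so $\sum a_i=\sum a_i^2=1$. After an affine change of variables, $\mu=\gamma$. Then $y:=\sum a_ix_i$ is distributed as $\gamma$ and is $a_i$-correlated with $x_i$. Write $Dg:=g(y)-\sum a_ig(x_i)$, which vanishes for affine $g$.

Call $r>0$ \emph{admissible} if $\gamma(|h-\ell|>r)\le2\delta$ for some affine $\ell$. All large $r$ are admissible, so it suffices to show that if $r\ge\tau/\sqrt\delta$ is admissible then so is $r/2$. Subtracting $\ell$ from $h$, we may assume $\gamma(|h|>r)\le2\delta$.

Let $g$ be $h$ clipped to $[-r,r]$. We always have $|Dg|\le3r$, and $|Dg|\le\tau$ except with probability $9\delta$. Hence $\E[(Dg)^2]\le82\delta r^2$. Now $\E[Dg\mid y]=(I-\sum a_iT_{a_i})g(y)$. This operator multiplies Hermite level $k$ by $1-\sum a_i^{k+1}$, which is $0$ for $k\le1$ and at least $10/27$ for $k\ge2$. So the affine part $\ell'$ of $g$ satisfies $\|g-\ell'\|_2^2\le738\,\delta r^2$. By Chebyshev's inequality, the set $B:=\{|h-\ell'|>r/5\}$ has
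\[
\gamma(B)\le2\delta+25\cdot738\,\delta\le2\cdot10^4\delta .
\]
If $|Dh|\le\tau$ and no $x_i$ lies in $B$, then $|h(y)-\ell'(y)|\le\tau+r/3\le r/2$, using $\tau\le r\sqrt\delta\le r/6$. Therefore, by Fact~\ref{fact:hyper}(2),
\[
\gamma(|h-\ell'|>r/2)\le\delta+\sum_{i=1}^3\Pr[y\in B,\ x_i\in B]\le\delta+3\gamma(B)^{6/5}\le2\delta
\]
when $\delta_0$ is small enough.
\end{proof}

\subsection{Tame affine functions}

A nonconstant affine function can be written as $\ell(x)=(w\cdot x-t)/\beta$ with $\|w\|=1$ and $\beta>0$. Under $\gamma$, the value $\ell(x)$ has density
\[
\varrho(s)=\varrho_0\exp(-\alpha_1s-\alpha_2s^2/2),\qquad\text{where}\quad \alpha_1:=t\beta,\quad\alpha_2:=\beta^2,\quad\varrho_0:=\varrho(0).
\]

\begin{definition}
We call $\ell$ \emph{tame} if it is nonconstant, $|\alpha_1|\le3$, $\alpha_2\le3$ and $\max\{\alpha_1,\alpha_2\}\ge1/6$.
\end{definition}

Tameness says that the points of $\{\ell\ge0\}$ typically have $\ell=\Theta(1)$. It puts no upper bound on $t$, so $\varrho_0$ may be arbitrarily small. Considering the cases $\alpha_1\ge1/6$ and $\alpha_2\ge1/6$ separately gives the following.

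\begin{fact}\label{fact:tame}
If $\ell$ is tame, then $e^{-3|s|-3s^2/2}\le\varrho(s)/\varrho_0\le e^{3|s|}$ for all $s$, and $\varrho(s)\le C\varrho_0e^{-s/6}$ for $s\ge0$. In particular $\gamma(\ell\ge0)=\Theta(\varrho_0)$.
\end{fact}

The next lemma is the expansion inequality mentioned in the overview.

\begin{lemma}[Expansion outside a halfspace]\label{lem:escape}
Let $\ell$ be tame and $M\ge7$. Let $\lambda$ be $\gamma$ conditioned on $\ell\in I$, where $I$ is an interval with $[2,3]\subseteq I\subseteq[1.9,3.1]$. Let $E\subseteq\{\ell<0\}$ be measurable and put $B:=E\cap\{\ell<-M\}$. For independent $x\sim\gamma$ and $y_1,y_2,y_3\sim\lambda$,
\[
\Pr\left[x\in B\ \text{ and }\ \frac{x+y_1+y_2-y_3}{2}\in E\right]\le Ce^{-M/120}\left(\frac{\gamma(E)}{\varrho_0}\right)^{3/10}\gamma(E).
\]
\end{lemma}

\begin{proof}
Use coordinates $(s,z)$, where $s=\ell(x)$ and $z$ is the projection of $x$ onto $w^\perp$. For a set $S$, let $S_s\subseteq w^\perp$ be its slice at level $s$. Let $\gamma'$ be the standard Gaussian measure on $w^\perp$. If $x=(s,z)$, then
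\[
\frac{x+y_1+y_2-y_3}{2}=\Big(\frac s2+U,\ \frac z2+\frac{\sqrt3}{2}z'\Big).
\]
Here $z'\sim\gamma'$ is independent of $U:=(\ell(y_1)+\ell(y_2)-\ell(y_3))/2$. The variable $U$ lies in $[0,3]$, and its density is at most $C$ by Fact~\ref{fact:tame}.

Fix $s<-M$ and let $F_s(z):=\Pr_U[(s/2+U,z)\in E]\in[0,1]$. On $(-\infty,0]$ we have $(\ln\varrho)'\ge-3$, so $\varrho\ge e^{-9}\varrho(s/2)$ on $[s/2,s/2+3]$. Hence
\[
\|F_s\|_2^2\le\E F_s\le C\int_{s/2}^{s/2+3}\gamma'(E_r)\,dr\le\frac{C\gamma(E)}{\varrho(s/2)}.
\]
By Fact~\ref{fact:hyper}(1), $\|T_{1/2}\one_{B_s}\|_2\le\gamma'(B_s)^{4/5}$. By Cauchy--Schwarz and then H\"older's inequality, the probability in the lemma is
\begin{align*}
\int_{-\infty}^{-M}\varrho(s)\,\langle T_{1/2}\one_{B_s},F_s\rangle\,ds
&\le C\gamma(E)^{1/2}\int_{-\infty}^{-M}\big(\varrho(s)\gamma'(B_s)\big)^{4/5}\left(\frac{\varrho(s)}{\varrho(s/2)^{5/2}}\right)^{1/5}ds\\
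&\le C\gamma(E)^{1/2}\gamma(B)^{4/5}\left(\int_{-\infty}^{-M}\frac{\varrho(s)}{\varrho(s/2)^{5/2}}\,ds\right)^{1/5}.
\end{align*}
Finally, for $s<0$, tameness gives
\[
\frac{\varrho(s)}{\varrho(s/2)^{5/2}}=\varrho_0^{-3/2}\exp\Big(\frac{\alpha_1s}{4}-\frac{3\alpha_2s^2}{16}\Big)\le C\varrho_0^{-3/2}e^{-|s|/24}.
\]
Integrating and using $\gamma(B)\le\gamma(E)$ completes the proof.
\end{proof}

\section{Testing along a fixed direction}\label{sec:core}

This section describes and analyzes our main subroutine, \HeightTest. It takes a vector $d\in\R^n$ as an additional input. We say that $d$ is \emph{calibrated} for the halfspace $\{w\cdot x\ge t\}$ or $\{w\cdot x>t\}$, where $\|w\|=1$, if
\[
1/2\le\max\{1,t\}\,(w\cdot d)\le1 .
\]

\begin{theorem}\label{thm:core}
There is an absolute constant $\eps_0>0$ such that for $\eps\le\eps_0$, \HeightTest\ makes $O(1/\eps)$ oracle calls and satisfies the following.
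\begin{enumerate}
\item If $f$ is a halfspace with $t\ge-1$ and $d$ is calibrated for it, the test accepts with probability at least $2/3$.
\item If $\reldist(f,g)\ge\eps$ for every halfspace $g$, then for every $d$ the test rejects with probability at least $2/3$.
\end{enumerate}
\end{theorem}

We use the parameters
\[
L:=\lceil\ln(1/\eps)\rceil,\qquad K:=L^{30},\qquad\delta:=K^{-5},\qquad\tau:=\eps^{10},\qquad G(s):=e^{-L^2(s-1)^2/2}.
\]
The algorithm also uses absolute constants $c_1$, $M$, $C_1$ and $\eps_0$, which are fixed in that order during the analysis. Constants that depend on $M$ carry a subscript $M$. The notation $o(1)$ refers to $\eps\to0$, uniformly in $n$, $f$ and $d$. We freely assume that $\eps_0$ is small enough for any fixed power of $L$ to be negligible compared with any fixed positive power of $1/\eps$.

\subsection{Algorithmic ingredients}

\noindent{\bf The height function.}
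Given $x$, start with the interval $[0,2]$. While its length exceeds $\tau$, query $f(x-sd)$ at its midpoint $s$, and keep the right half if the answer is $1$ and the left half otherwise. Let $h(x)\in[0,2]$ be the left endpoint of the final interval. Thus $h$ is a fixed measurable function, determined by $f$, $d$ and $\eps$, and one evaluation costs $O(L)$ queries.

\medskip\noindent{\bf The reweighted distribution.}
Define
\[
\nu(x):=\frac{G(h(x))f(x)\varphi_n(x)}{Z},\qquad Z:=\int_AG(h)\,d\gamma .
\]
An \emph{attempt} draws $x$ from $\SAMP(f)$ and keeps it with probability $G(h(x))$. An attempt succeeds with probability $q:=Z/p$, and its output is then distributed as $\nu$. For an affine $\ell$ we also define the Gaussian density
\[
\mu_\ell(x):=\frac{G(\ell(x))\varphi_n(x)}{Z_\ell},\qquad Z_\ell:=\int G(\ell)\,d\gamma .
\]
If $\ell$ is tame, Fact~\ref{fact:tame} gives $Z_\ell=\Theta(\varrho_0/L)$.

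\medskip\noindent{\bf Three checks.}
A \emph{batch} is a list of $K$ points.
\begin{itemize}
\item \emph{Rotation check.} Draw $x_1,\dots,x_4\sim\nu$ and a uniform $\theta$, and let $(y_1,\dots,y_4):=R_\theta(x_1,\dots,x_4)$. Pass if $f(y_i)=1$ for all $i$ and
$\big|\sum_i(h(y_i)-1)^2-\sum_i(h(x_i)-1)^2\big|\le10\tau$.
\item \emph{Linearity check.} Draw $x_1,x_2,x_3\sim\nu$. Pass if $h((2x_1+2x_2-x_3)/3)$ is within $3\tau$ of $(2h(x_1)+2h(x_2)-h(x_3))/3$.
\item \emph{Shape check.} Let $\hat m$ and $\hat\sigma^2$ be the empirical mean and variance of $h$ on a given batch. Fail if $\hat\sigma=0$. Otherwise put $\hat\alpha_1:=L^2-\hat m/\hat\sigma^2$ and $\hat\alpha_2:=1/\hat\sigma^2-L^2$. Pass if $|\hat\alpha_1|,|\hat\alpha_2|\le2$ and $\max\{\hat\alpha_1,\hat\alpha_2\}\ge1/5$.
\end{itemize}

\noindent{\bf Weighted combinations.}
Let $\Sph:=\{a\in\R^K:\sum a_i=\sum a_i^2=1\}$. This is a sphere, and we equip it with the uniform probability measure. Given a batch $(x_1,\dots,x_K)$, put
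\[
y_a:=\sum_ia_ix_i\qquad\text{and}\qquad h_a:=\sum_ia_ih(x_i).
\]
For an interval $I$, let $\mathcal D_I$ be the distribution of $y_a$ when $a\in\Sph$ is drawn with density proportional to $\one[h_a\in I]/G(h_a)$. It is undefined if this function vanishes almost everywhere. Once the heights of the batch are known, drawing from $\mathcal D_I$ requires no oracle calls. We use the intervals
\[
I_1:=[\eps^2,10L],\qquad I_2:=[-M-1,-\eps^2],\qquad I_3:=[2,3].
\]

\begin{algorithm}[t]
\caption{A relative-error halfspace tester that is given a direction $d$.}\label{alg:core}
\smallskip
\textbf{Input:} $\SAMP(f)$, $\MQ(f)$, a vector $d\in\R^n$, and $\eps\in(0,\eps_0]$.\\
\textbf{Output:} ``Accept'' or ``reject''.

\medskip
\HeightTest$(\SAMP(f),\MQ(f),d,\eps)$:
\begin{enumerate}
\item Make $L^2$ attempts, and reject if fewer than $3c_1L/4$ succeed. In later steps, allow $L^2$ attempts for each draw from $\nu$, and reject if they all fail.
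\item Run the rotation check and the linearity check $L/\delta$ times each. Reject if any run fails.
\item Draw three independent batches from $\nu$. Reject if the first fails the shape check. Write $\mathcal D^j_I$ for the distribution $\mathcal D_I$ of batch $j$.
\item Repeat the following $\lceil C_1/\eps\rceil$ times, skipping any line whose distribution is undefined.
\begin{enumerate}
\item Draw $y\sim\mathcal D^1_{I_1}$, and reject if $f(y)=0$.
\item Draw $y\sim\mathcal D^1_{I_2}$, and reject if $f(y)=1$.
\item Draw $x$ from $\SAMP(f)$ and $y_j\sim\mathcal D^j_{I_3}$ for $j=1,2,3$. Reject if $f\big(\frac{x+y_1+y_2-y_3}{2}\big)=0$.
\end{enumerate}
\item Accept.
\end{enumerate}
\end{algorithm}

The subroutine is given in Algorithm~\ref{alg:core}.

\subsection{The main technical lemma}

The next lemma extracts a candidate halfspace from Step~2. It assumes nothing about $f$ or $d$.

\begin{lemma}\label{lem:structure}
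Suppose that the rotation check and the linearity check each fail with probability at most $\delta$, and let $\eta:=\delta^{1/4}$. Then there is an affine $\ell$ with
\[
\dtv(\nu,\mu_\ell)=O(\eta),\qquad\mu_\ell(|h-\ell|>\eps^9)=O(\eta),\qquad Z_\ell/Z=1\pm O(\eta).
\]
\end{lemma}

\begin{proof}
Let $X\sim\nu^{\otimes4}$. The map $R_\theta$ preserves $\varphi_n^{\otimes4}$. So whenever the rotation check passes, we have $\nu^{\otimes4}(R_\theta X)/\nu^{\otimes4}(X)\ge e^{-5\tau L^2}$. With $\Psi=\sqrt{\nu^{\otimes4}}$, this gives
\[
\E_\theta\langle\Psi,\Psi\circ R_\theta\rangle=\E_{X,\theta}\sqrt{\frac{\nu^{\otimes4}(R_\theta X)}{\nu^{\otimes4}(X)}}\ge(1-\delta)e^{-3\tau L^2}\ge1-2\delta .
\]
By Theorem~\ref{thm:KB}, there is a nondegenerate Gaussian $\mu$ with $\dtv(\nu,\mu)\le46\sqrt\delta$. If the linearity check is run on draws from $\mu$, it therefore fails with probability at most $\delta_1:=139\sqrt\delta$. Since $3\tau/\sqrt{\delta_1}\le\eps^9$, Lemma~\ref{lem:linear} gives an affine $\ell$ with $\mu(|h-\ell|>\eps^9)\le2\delta_1$.

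It remains to show that $\mu$ is close to $\mu_\ell$. Let $S$ be the set on which $|h-\ell|\le\eps^9$ and $|\nu/\mu-1|\le\eta$. By Markov's inequality, $\mu(S)\ge1-O(\eta)$. The function
\[
P:=\ln\frac{G(\ell)\varphi_n}{Z\mu}
\]
is a polynomial of degree at most $2$. On $S$ we have $f=1$ and $|\ln G(\ell)-\ln G(h)|\le2L^2\eps^9\le\eta$. Thus $e^P=\frac{G(\ell)}{G(h)}\cdot\frac\nu\mu$ on $S$, and so $|P|\le3\eta$ there.

Take norms with respect to $\mu$. By Fact~\ref{fact:hyper}(3) and the Paley--Zygmund inequality, $|P|\ge\|P\|_2/2$ with probability at least $1/144$. This event meets $S$, so $\|P\|_2\le6\eta$. Using Fact~\ref{fact:hyper}(3) again,
\[
\E_\mu|e^P-1|\le\sum_{k\ge1}\frac{(6\eta k)^k}{k!}\le\sum_{k\ge1}(6e\eta)^k=O(\eta).
\]
Since $\E_\mu e^P=Z_\ell/Z$ and $\mu_\ell=(Z/Z_\ell)e^P\mu$, we get $Z_\ell/Z=1\pm O(\eta)$ and $\dtv(\mu,\mu_\ell)=O(\eta)$. All three conclusions follow.
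\end{proof}

\subsection{What a batch reveals}

In this subsection $\ell$ is an affine function and the batch consists of independent draws from $\mu_\ell$. Call the batch \emph{accurate} if $|h(x_i)-\ell(x_i)|\le\eps^9$ for all $i$. For an accurate batch,
\begin{equation}\label{eq:predict}
|h_a-\ell(y_a)|\le\sqrt K\eps^9\le\eps^8\qquad\text{for all }a\in\Sph .
\end{equation}

\begin{lemma}[The shape check]\label{lem:shape}
Suppose that the batch is accurate with probability $1-o(1)$. If $\ell$ is not tame, the shape check fails with probability $1-o(1)$. If $\ell$ is nonconstant with $|\alpha_1|\le1$, $\alpha_2\le1$ and $\max\{\alpha_1,\alpha_2\}\ge1/4$, it passes with probability $1-o(1)$.
\end{lemma}

\begin{proof}
If $\ell$ is constant, an accurate batch has $\hat\sigma\le\eps^9$ and fails. Otherwise $\ell(x_i)$ has density proportional to $G\varrho$. It is therefore Gaussian, with mean $m$ and variance $\sigma^2$ satisfying
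\[
\alpha_1=L^2-m/\sigma^2,\qquad\alpha_2=1/\sigma^2-L^2 .
\]
By Chebyshev's inequality and accuracy, with probability $1-o(1)$ both $|\hat m-m|$ and $|\hat\sigma-\sigma|$ are at most $\sigma K^{-1/3}+\eps^9$. Assume this, and suppose that one of the pairs $(\alpha_1,\alpha_2)$ and $(\hat\alpha_1,\hat\alpha_2)$ lies in $[-3,3]^2$. Then $m,\hat m,L\sigma,L\hat\sigma$ are all $1\pm o(1)$, and both $\hat m-m$ and $\hat\sigma/\sigma-1$ are $O(K^{-1/3})$. Hence $|\hat\alpha_j-\alpha_j|=O(L^2K^{-1/3})=o(1)$ for $j=1,2$. Both claims follow.
\end{proof}

Now define a random measure $Y$ on $\R^n$, depending on the batch, by
\[
Y(B):=Z_\ell\E_{a\in\Sph}\left[\frac{\one_B(y_a)}{G(\ell(y_a))}\right].
\]
For each fixed $a\in\Sph$ the point $y_a$ is distributed as $\mu_\ell$. Hence $\E Y(B)=\gamma(B)$ for every $B$.

\begin{lemma}[A batch is a sampler]\label{lem:sampler}
Let $\ell$ be tame, and let $B\subseteq\{-M-2\le\ell\le10L+1\}$ be a fixed set with $\gamma(B)\ge\eps^2\varrho_0$. Then $\gamma(B)/2\le Y(B)\le3\gamma(B)/2$ with probability $1-o(1)$.
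\end{lemma}

\begin{proof}
The function $F:=e^{-50L^4}\one_B/G(\ell)$ takes values in $[0,1]$. Its mean under $\mu_\ell$ is
\[
\bar F=e^{-50L^4}\gamma(B)/Z_\ell\ge e^{-L^5}.
\]
The variable $Y(B)$ is a fixed multiple of $V:=\E_aF(y_a)$, and $\E V=\bar F$.

Let $a,a'\in\Sph$ be independent and uniform, and put $\rho:=L^{-10}$. We can write $a\cdot a'=1/K+(1-1/K)\,\xi\cdot\xi'$, where $\xi,\xi'$ are independent uniform unit vectors in dimension $K-1$. By the standard bound on spherical caps,
\[
\Pr[|a\cdot a'|>\rho]\le2e^{-(K-1)\rho^2/8}\le2e^{-L^{10}/9}.
\]
Given $a$ and $a'$, the points $y_a$ and $y_{a'}$ are $(a\cdot a')$-correlated draws from $\mu_\ell$. By Fact~\ref{fact:hyper}(2),
\[
\E V^2\le\bar F^{2/(1+\rho)}+2e^{-L^{10}/9}\le\bar F^2e^{2\rho L^5}+2e^{-L^{10}/9}=(1+o(1))\bar F^2 .
\]
Chebyshev's inequality finishes the proof.
\end{proof}

We next compare $Y$ with the distributions that the algorithm uses. For $I\in\{I_1,I_2,I_3\}$, let $I^+$ and $I^-$ be $I$ enlarged and shrunk by $\eps^8$ at each end. For an accurate batch, \eqref{eq:predict} shows that $G(h_a)/G(\ell(y_a))\in[1/2,2]$ whenever $h_a\in I$. It also shows that $\ell(y_a)\in I^-$ implies $h_a\in I$, which in turn implies $\ell(y_a)\in I^+$. So if $Y(\ell\in I^-)>0$, then $\mathcal D_I$ is defined, and for every $B$,
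\begin{equation}\label{eq:compare}
\frac{Y(B\cap\{\ell\in I^-\})}{4\,Y(\ell\in I^+)}\le\mathcal D_I(B)\le\frac{4\,Y(B\cap\{\ell\in I^+\})}{Y(\ell\in I^-)}.
\end{equation}

\subsection{Analysis of Algorithm~\ref{alg:core}: Proof of Theorem~\ref{thm:core}}

\noindent{\bf Complexity analysis.}
Steps 1--3 make $L^{O(1)}$ attempts and height evaluations, each costing $O(L)$ calls. Step~4 makes four calls per repetition. The total is $L^{O(1)}+O(1/\eps)=O(1/\eps)$.

\medskip\noindent{\bf Correctness analysis.}
The two parts of Theorem~\ref{thm:core} follow from the next two claims.

\begin{claim}[Completeness]
If $f$ is a halfspace with $t\ge-1$ and $d$ is calibrated for it, then \HeightTest\ accepts with probability $1-o(1)$.
\end{claim}

\begin{proof}
Let $\beta:=w\cdot d$ and $\ell(x):=(w\cdot x-t)/\beta$. Calibration gives $|\alpha_1|\le1$, $\alpha_2\le1$ and $\max\{\alpha_1,\alpha_2\}\ge1/4$. In particular $\ell$ is tame. Since $\ell(x-sd)=\ell(x)-s$, the height $h(x)$ is always within $\tau$ of $\ell(x)$ clipped to $[0,2]$.

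\emph{Step 1.} By Fact~\ref{fact:tame}, $p=\Theta(\varrho_0)$ and $Z\ge e^{-2}\gamma(|\ell-1|\le1/L)\ge c\varrho_0/L$. So $q\ge c_1/L$ for an absolute constant $c_1>0$; this defines $c_1$. Step~1 therefore passes with probability $1-o(1)$. Each of the $L^{O(1)}$ later draws runs out of attempts with probability at most $e^{-c_1L}$, so we may assume that none does.

\emph{Step 2.} Let $W:=\{|\ell-1|\le0.1\}$. Outside $W$ we have $|h-1|\ge1/11$, so $\nu(W^c)\le e^{-L^2/242}/q\le\eps$. We may therefore assume that every draw from $\nu$ lies in $W$. In a rotation check, the vector $(\ell(y_i)-1)_i$ is an orthogonal image of $(\ell(x_i)-1)_i$, so both have the same norm, which is at most $0.2$. Hence $f(y_i)=1$, and $|h-\ell|\le\tau$ at all eight points, and the check passes. In a linearity check, the combination has $|\ell-1|\le1/6$. So $|h-\ell|\le\tau$ at all four points, and this check passes too.

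\emph{Step 3.} Under $\mu_\ell$, the value of $\ell$ is Gaussian with mean $1+O(L^{-2})$ and variance at most $L^{-2}$. Thus $\mu_\ell(W^c)\le\eps$. On $W$ we have $G(h)/G(\ell)=1\pm\eps$. It follows that $\dtv(\nu,\mu_\ell)=O(\eps)$. At a cost of $o(1)$, we may treat the batches as draws from $\mu_\ell$. They lie in $W$, and hence are accurate, with probability $1-o(1)$. By Lemma~\ref{lem:shape}, Step~3 passes with probability $1-o(1)$.

\emph{Step 4.} For accurate batches, \eqref{eq:predict} shows that $\ell(y)>0$ in line (a) and $\ell(y)<0$ in line (b). In line (c), we have $\ell(x)\ge0$ and $\ell(y_1)+\ell(y_2)-\ell(y_3)>0$, so $\ell$ is positive at the query. Hence Step~4 does not reject.
\end{proof}

\begin{claim}[Soundness]
If $\reldist(f,g)\ge\eps$ for every halfspace $g$, then for every $d$, \HeightTest\ rejects with probability at least $0.98-o(1)$.
\end{claim}

\begin{proof}
The limit on the number of attempts can only cause extra rejections, so we ignore it. If $q<c_1/(2L)$, then Step~1 rejects with probability $1-o(1)$. If the rotation or linearity check fails with probability more than $\delta$, then Step~2 rejects with probability at least $1-e^{-L}$. Assume that neither happens, and let $\ell$ be given by Lemma~\ref{lem:structure}.

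Since $K\eta=K^{-1/4}=o(1)$, we may treat the three batches as independent draws from $\mu_\ell$, at a cost of $o(1)$. They are all accurate with probability $1-o(1)$. If $\ell$ is not tame, Step~3 rejects with probability $1-o(1)$ by Lemma~\ref{lem:shape}. So assume that $\ell$ is tame. Then
\begin{equation}\label{eq:pbound}
p=Z/q\le4LZ_\ell/c_1\le C\varrho_0 .
\end{equation}

Let $H:=\{\ell\ge0\}$ and $\Delta:=\gamma(A\,\triangle\,H)$. By hypothesis, $\Delta\ge\eps p$. Either $p\ge\gamma(H)/2$, or else $\Delta\ge\gamma(H)-p\ge\gamma(H)/2$. In both cases $\Delta\ge\eps\gamma(H)/2\ge c\eps\varrho_0$. Consider the sets
\[
B_1:=\{2\eps^2\le\ell\le10L-1\}\setminus A,\quad B_2:=A\cap\{-M\le\ell\le-2\eps^2\},\quad B_3:=A\cap\{\ell<-M\}.
\]
The rest of $A\,\triangle\,H$ lies in $\{|\ell|\le2\eps^2\}\cup\{\ell>10L-1\}$. By Fact~\ref{fact:tame}, this set has measure $O(\eps^{5/3}\varrho_0)=o(\Delta)$. So $\gamma(B_i)\ge\Delta/4$ for some $i$.

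We show that, with probability at least $0.99-o(1)$ over the batches, one repetition of Step~4 rejects with probability at least $c_M\eps$. The claim then follows by taking $C_1=5/c_M$.

\medskip\noindent\textbf{Case 1: $\gamma(B_i)\ge\Delta/4$ for $i=1$ or $i=2$.}
We have $B_i\subseteq\{\ell\in I_i^-\}$, and $\gamma(\ell\in I_i^+)\le C_M\varrho_0$ by Fact~\ref{fact:tame}. Apply Lemma~\ref{lem:sampler} to $B_i$ and to $\{\ell\in I_i^+\}$. By \eqref{eq:compare}, with probability $1-o(1)$,
\[
\mathcal D^1_{I_i}(B_i)\ge\frac{\gamma(B_i)}{12\,\gamma(\ell\in I_i^+)}\ge c_M\eps .
\]
Line (a) or line (b) rejects whenever its draw lands in $B_i$.

\medskip\noindent\textbf{Case 2: $\gamma(B_3)\ge\Delta/4$.}
Let $E:=A\setminus H$, so that $\gamma(E)\le\Delta\le4\gamma(B_3)$. For measures $\lambda_1,\lambda_2,\lambda_3$ on $\R^n$, define
\[
\Gamma(\lambda_1,\lambda_2,\lambda_3):=\int\one_{B_3}(x)\,\one_E\Big(\frac{x+y_1+y_2-y_3}{2}\Big)\,d\gamma(x)\,d\lambda_1(y_1)\,d\lambda_2(y_2)\,d\lambda_3(y_3).
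\]
Let $Y^j$ be the measure $Y$ of batch $j$. Let $\tilde Y^j$ be its restriction to $\{\ell\in I_3^+\}$, divided by $\gamma(\ell\in I_3^+)$. The three measures $\tilde Y^j$ are independent. Each has expectation $\lambda$, the measure $\gamma$ conditioned on $\ell\in I_3^+$. Since $\gamma(E)\le p\le C\varrho_0$ by \eqref{eq:pbound}, Lemma~\ref{lem:escape} gives
\[
\E\Gamma(\tilde Y^1,\tilde Y^2,\tilde Y^3)=\Gamma(\lambda,\lambda,\lambda)\le Ce^{-M/120}\gamma(B_3),
\]
where $C$ does not depend on $M$.

Apply Lemma~\ref{lem:sampler} to $\{\ell\in I_3^-\}$. By \eqref{eq:compare}, with probability $1-o(1)$ we have $\mathcal D^j_{I_3}\le9\tilde Y^j$ as measures, for $j=1,2,3$. By Markov's inequality, with probability at least $0.99-o(1)$,
\[
\Gamma(\mathcal D^1_{I_3},\mathcal D^2_{I_3},\mathcal D^3_{I_3})\le9^3\cdot100\,Ce^{-M/120}\gamma(B_3)\le\gamma(B_3)/2 .
\]
We fix $M\ge7$ large enough for the last inequality.

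If $x\in B_3$, then the query in line (c) has $\ell<-M/2+3<0$. It is therefore answered $1$ only if it lies in $E$. So line (c) rejects with probability at least
\[
\frac{\gamma(B_3)-\Gamma(\mathcal D^1_{I_3},\mathcal D^2_{I_3},\mathcal D^3_{I_3})}{p}\ge\frac{\gamma(B_3)}{2p}\ge\frac{\Delta}{8p}\ge\frac\eps8 .\qedhere
\]
\end{proof}

\section{Testing with unknown volume: Proofs of Theorems~\ref{thm:main} and~\ref{thm:standard}}

We first dispense with the need for a direction.

\begin{lemma}\label{lem:small}
Under the promise $0<\Vol(f)\le0.8$, there is a relative-error $\eps$-tester for halfspaces that makes $O(1/\eps)$ oracle calls and errs with probability at most $0.01$.
\end{lemma}

\begin{proof}
We may assume $\eps\le\eps_0$. Suppose first that $f$ is a halfspace. Since $\Vol(f)\le0.8$, its threshold satisfies $t\ge-1$. The function $\ell(x):=\max\{1,t\}(w\cdot x-t)$ is tame. By Fact~\ref{fact:tame}, when $x$ is drawn from $\SAMP(f)$, the density of $\ell(x)$ is at least $c$ on $[0,2]$. For two independent samples $x,x'$, we thus have $\ell(x)-\ell(x')\in[1/2,1]$ with probability at least an absolute constant $c_0>0$. This event says exactly that $d=x-x'$ is calibrated.

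The tester draws $k:=\lceil10/c_0\rceil$ independent directions in this way. For each direction it takes the majority vote of $O(\log k)$ runs of \HeightTest, which reduces the error in Theorem~\ref{thm:core} to $1/(200k)$. It accepts if some vote accepts. If $f$ is a halfspace, some direction is calibrated except with probability $e^{-10}$. If $f$ is $\eps$-far, every vote rejects except with total probability $1/200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Using $O(1)$ random queries, choose $g\in\{f,1-f\}$ so that $r:=\Vol(g)\le0.8$ with probability at least $0.99$. The functions $f$ and $g$ are at the same distance from the class of halfspaces. Using $O(1/\eps)$ more random queries, compute an estimate $\hat r$ of $r$. By a Chernoff bound, with probability at least $0.99$ we have $\hat r\in[r/2,2r]$ if $r\ge\eps/8$, and $\hat r\le\eps/4$ if $r<\eps/8$. Assume that both steps succeed.

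If $\hat r\le\eps/4$, accept. In this case $r\le\eps/2$, so $f$ is not $\eps$-far from the constant functions.

Otherwise $r\ge\eps/8$ and $\hat r\in[r/2,2r]$. Run the tester of Lemma~\ref{lem:small} on $g$ with parameter $\eps':=\min\{1,\eps/(2\hat r)\}$. If $f$ is $\eps$-far from every halfspace, then $g$ has relative distance at least $\eps/r\ge\eps'$ from every halfspace, so this test is valid. Simulate $\SAMP(g)$ by querying Gaussian points until one has $g=1$. The expected number of queries is $O(1/(\eps'r))=O(1/\eps)$. Halting after $100$ times this bound adds at most $0.01$ to the error, which is at most $0.05$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using $O(1)$ random queries, estimate $p$ to within $\pm0.1$ with probability at least $0.99$. If the estimate is at most $0.7$, then $p\le0.8$ and we run the tester of Lemma~\ref{lem:small}. Otherwise $p\ge0.6$, so relative distance at least $\eps$ implies distance at least $\eps/2$. In this case we run the tester of Theorem~\ref{thm:standard} with parameter $\eps/2$.
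\end{proof}

\begin{remark}
Every query made by these algorithms is an affine combination of samples and Gaussian draws, and the coefficients depend only on random coins and earlier answers. So Theorems~\ref{thm:main} and~\ref{thm:standard} also hold over an \emph{unknown} nondegenerate Gaussian, provided the tester can draw points from it. Lemma~\ref{lem:small} does not even need such draws.
\end{remark}

\appendix

\section{A matching lower bound: Proof of Theorem~\ref{thm:lower}}\label{ap:lower}

Let $f_0:=\one[x_1\ge t]$ have volume $p$, so $t\ge0$. Let $m:=\lfloor1/(20\eps)\rfloor$. Choose disjoint intervals $J_1,\dots,J_m\subseteq[t,\infty)$ and $J'_1,\dots,J'_m\subseteq[-2,-1]$, each of Gaussian measure $\eps p$. This is possible because $m\eps p\le p/20$ and $[-2,-1]$ has measure more than $0.13$. Let $f_i$ be the indicator of the event $x_1\in([t,\infty)\setminus J_i)\cup J'_i$. Then $\Vol(f_i)=p$.

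A halfspace meets each line parallel to the first axis in an interval. Any interval misses $J'_i$, misses $[t,\infty)$, or contains $(-1,0)$. Its disagreement with $f_i$ on that line is accordingly at least $\eps p$, $(1-\eps)p$ or $0.34$. So $f_i$ has relative distance at least $\eps$ from every halfspace.

Couple a run of the tester on $f_0$ with a run on $f_i$, by replacing any sample that has $x_1\in J_i$ with a Gaussian point conditioned on $x_1\in J'_i$. The two runs agree unless some sample or query in the run on $f_0$ has $x_1\in J_i\cup J'_i$. If the tester makes $k$ calls, this happens for at most $k$ values of $i$. For uniformly random $i$, the two acceptance probabilities thus differ by at most $k/m$. Correctness requires $k/m\ge0.8$, so $k=\Omega(1/\eps)$. \qed

\section{The stable characterization of Gaussians: Proof of Theorem~\ref{thm:KB}}\label{ap:KB}

The method is that of \cite{BCWW26,IOPTZ26}: a spectral gap on three copies bounds the gradient of the defect from below, so one can descend to an exact solution. The first gap below is that of Kac's walk on three particles (see \cite{CCL03}). We use two classical results.
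\begin{itemize}
\item \emph{The Kac--Bernstein theorem} (see \cite{KLR73}). If $x,x'$ are independent random vectors and $x+x'$ is independent of $x-x'$, then $x$ and $x'$ are Gaussian. The vector case follows from the scalar case by applying linear functionals.
\item \emph{Ekeland's principle} \cite{Eke74}. Let $F\ge0$ be continuous on a Hilbert space and let $\kappa>0$. For every $\psi$ there is a $\psi_*$ with $F(\psi_*)+\kappa\|\psi_*-\psi\|\le F(\psi)$ and $F(\xi)\ge F(\psi_*)-\kappa\|\xi-\psi_*\|$ for all $\xi$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Let $\mathcal H$ be a real Hilbert space, and let $Q$ be an orthogonal projection on $\mathcal H\otimes\mathcal H$ that commutes with swapping the factors. Suppose that $S:=Q_{12}+Q_{13}+Q_{23}$, acting on $\mathcal H^{\otimes3}$, has spectrum in $\{0\}\cup[5/4,3]$. Put $F(\psi):=\|Q(\psi\otimes\psi)\|$. If $\|\psi\|=1$ and $F(\psi)\le1/8$, then there is a $\psi_*$ with $F(\psi_*)=0$ and $\|\psi_*-\psi\|\le4F(\psi)$.
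\end{lemma}

\begin{proof}
For $\xi\in\mathcal H$, define $b\in\mathcal H$ by $\langle b,\zeta\rangle=\langle Q(\xi\otimes\xi),\zeta\otimes\xi\rangle$. Then $\nabla(F^2)(\xi)=4b$ and $\langle Q_{12}\xi^{\otimes3},Q_{13}\xi^{\otimes3}\rangle=\|b\|^2$. Evaluating the inequality $S^2\succeq\frac54S$ at $\xi^{\otimes3}$ gives
\[
3F(\xi)^2\|\xi\|^2+6\|b\|^2\ge\tfrac{15}4F(\xi)^2\|\xi\|^2 .
\]
So $\|b\|^2\ge F(\xi)^2\|\xi\|^2/8$. Wherever $F(\xi)>0$, it follows that $\|\nabla F(\xi)\|=2\|b\|/F(\xi)\ge\|\xi\|/\sqrt2$.

Apply Ekeland's principle with $\kappa=1/4$. Then $\|\psi_*-\psi\|\le4F(\psi)\le1/2$, so $\|\psi_*\|\ge1/2$. If $F(\psi_*)$ were positive, we would have $1/4\ge\|\nabla F(\psi_*)\|\ge1/(2\sqrt2)$, which is false.
\end{proof}

We now prove Theorem~\ref{thm:KB}. We may assume $32\sqrt\delta<1$.

\medskip\noindent{\bf Step 1: The difference of two draws.}
Let $\mathcal H:=L^2(\R^{2n})$ with coordinates $(u,v)$, and let $\chi:=\sqrt{\nu\otimes\nu}\in\mathcal H$. Let $P$ be the projection onto the functions that are invariant under every $R_\theta$, and let $Q:=I-P$. Since $P$ averages over $\theta$, the hypothesis says $\|Q(\chi\otimes\chi)\|^2\le\delta$.

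The group $SO(3)$ acts unitarily on $\mathcal H^{\otimes3}$ by mixing the three $v$-variables. The operators $P_{12},P_{13},P_{23}$ project onto the vectors fixed by rotations about the three coordinate axes. After complexifying, decompose the action into irreducible representations, which are the spaces of spherical harmonics of degree $k\ge0$.

For $k=0$ we have $S=0$. For $k\ge1$, each $P_{ij}$ projects onto a single unit zonal harmonic. The pairwise inner products of these three vectors equal $\lambda_k$, the value at $0$ of the $k$th Legendre polynomial. We have $\lambda_k=0$ for odd $k$, $\lambda_2=-1/2$, and $|\lambda_k|\le3/8$ for even $k\ge4$. The eigenvalues $1+2\lambda_k$ and $1-\lambda_k$ of the Gram matrix are therefore at most $7/4$. Hence $S=3I-\sum P_{ij}\succeq\frac54I$ on these representations.

Lemma~\ref{lem:descent} now gives a nonzero $\chi_*$ with $\|\chi_*-\chi\|\le4\sqrt\delta$ such that $\chi_*\otimes\chi_*$ is invariant under every $R_\theta$. Let $(u,v)$ and $(u',v')$ be independent, with density proportional to $\chi_*^2$. Taking $\theta=\pi/2$ shows that $(u,v)$ has the same law as $(u,v')$, so $u$ and $v$ are independent. Taking $\theta=\pi/4$ shows that $(v+v')/\sqrt2$ and $(v'-v)/\sqrt2$ are independent copies of $v$. By the Kac--Bernstein theorem, $v$ is a centered Gaussian. It is nondegenerate because it has a density.

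Applying an invertible linear map to $\nu$, we may assume $v\sim\gamma$. Then $|\chi_*|=\omega(u)\sqrt{\varphi_n(v)}$ for some function $\omega$. Since $\chi\ge0$, we also have $\|\chi-|\chi_*|\|\le4\sqrt\delta$.

\medskip\noindent{\bf Step 2: A single draw.}
Now let $\mathcal H:=L^2(\gamma)$ and $\psi:=\sqrt{\nu/\varphi_n}$. Let $P$ be the conditional expectation given $x_1+x_2$, acting on $L^2(\gamma\otimes\gamma)$, and let $Q:=I-P$. By Step~1, $\psi\otimes\psi$ is within $4\sqrt\delta$ of the function $\omega(u)/\sqrt{\varphi_n(u)}$. So $\|Q(\psi\otimes\psi)\|\le4\sqrt\delta$.

To check the gap, condition on $x_1+x_2+x_3$. What remains is a standard Gaussian in $(1,1,1)^\perp\otimes\R^n$. The operator $P_{ij}$ is the conditional expectation given the projection $\pi_{ij}$ of this Gaussian onto $(e_i+e_j-2e_l)\otimes\R^n$, where $\{i,j,l\}=\{1,2,3\}$. These projections sum to $\frac32I$. Identify Hermite level $k$ with the symmetric $k$-tensors. On level $0$ we have $S=0$. On level $k\ge1$, the operator $P_{ij}$ acts as $\pi_{ij}^{\otimes k}\preceq\pi_{ij}\otimes I^{\otimes(k-1)}$, so $S\succeq\frac32I$.

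Lemma~\ref{lem:descent} gives a nonzero $\psi_*$ with $\|\psi_*-\psi\|\le16\sqrt\delta$ such that $\psi_*\otimes\psi_*$ is a function of $x_1+x_2$. Put $\bar\psi:=\psi_*/\|\psi_*\|$ and $\mu:=\bar\psi^2\varphi_n$. Under $\mu\otimes\mu$, the joint density of $(u,v)$ factorizes. By the Kac--Bernstein theorem, $\mu$ is Gaussian, and it is nondegenerate because it has a density. Finally,
\[
\dtv(\nu,\mu)\le\tfrac12\|\psi-\bar\psi\|\,\|\psi+\bar\psi\|\le\|\psi-\bar\psi\|\le2\|\psi-\psi_*\|\le32\sqrt\delta .
\]
This proves Theorem~\ref{thm:KB}. \qed

\end{document}
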